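\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\varrho}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[From almost specification to average shadowing]{On the implications from almost specification to average shadowing: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulczycki, Kwietniak and Oprocha proved that, for a continuous surjection of a compact metric space, almost specification implies asymptotic average shadowing, and asymptotic average shadowing implies average shadowing. We give short, self-contained proofs of both implications. The first comes from summing one inequality over blocks of slowly growing length. The second is an application of the Baire category theorem. Neither proof uses chain mixing, invariant measures or surjectivity.
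\end{abstract}

\maketitle

\section{Introduction}

A tracing property asserts that sequences which nearly obey the dynamics stay near genuine orbits. In the three properties considered here large errors are tolerated, as long as they are rare. The average shadowing property of Blank \cite{Blank} asks that a small mean error in the sequence allow tracing with a small mean error. The asymptotic average shadowing property of Gu \cite{Gu} asks the same with both mean errors tending to zero. The almost specification property, due to Pfister and Sullivan \cite{PS} and in its present form to Thompson \cite{T}, asks that consecutive orbit segments can be traced with a sublinear number of mistakes in each.

The main result of Kulczycki, Kwietniak and Oprocha \cite[Theorems 3.5 and 3.7]{KKO} orders these properties for surjective maps. Wu, Oprocha and Chen \cite{WOC} later removed surjectivity, which gives the following statement.

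\begin{thm}\label{thm:main}
Let $f$ be a continuous self-map of a compact metric space.
\begin{enumerate}
\item If $f$ has almost specification, then $f$ has asymptotic average shadowing.
\item If $f$ has asymptotic average shadowing, then $f$ has average shadowing.
\end{enumerate}
\end{thm}

Our aim is a simpler proof of this theorem.

The proof of (1) in \cite{KKO} has four stages. One shows that $f$ is chain mixing, repairs the given sequence on a set of density zero so that its errors tend to zero, extends almost specification to infinitely many segments by a diagonal argument, and estimates the density of the set of mistakes. The proof in \cite{WOC} adds a further stage: it shows that almost specification passes to the measure center, and then applies \cite{KKO}.

In Theorem~\ref{thm:one} we keep from \cite{KKO} the idea of tracing blocks of growing length, but we leave the sequence unrepaired. This is possible because the distance from a block to the orbit of its first point is, up to a small term, bounded \emph{linearly} by the errors inside the block (Lemma~\ref{lem:linear}). Such bounds can be added, so good and bad indices never have to be distinguished. The lemma is an averaged form of a continuity argument used in \cite{KKO}, and for sets of density one by Can and Trilles \cite[Section 3]{CT}. Related block constructions appear in \cite{KLO} for weak specification and, with a fixed precision and also without repair, in \cite{CK} for partial specification.

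The proofs of (2) in \cite{KKO} and \cite[Theorem 4.1]{WOC} are by contradiction. They take infinitely many pseudo-orbits which cannot be traced and assemble one counterexample from their pieces. In \cite{KKO} this requires chain mixing and a reduction to ordinary pseudo-orbits. In \cite{WOC} the lengths of the pieces are chosen by induction, with a compactness argument at each step.

Our proof, in Theorem~\ref{thm:two}, needs no such construction. We observe that the asymptotic average pseudo-orbits form a complete metric space. Baire's theorem gives a ball on which tracing is uniform, and the radius of the ball supplies the required $\delta$. The pattern is borrowed from the classical proof of the uniform boundedness principle \cite{BS}; we know of no earlier use of it for this implication. The argument also applies to some noncompact spaces (Section~\ref{sec:noncompact}).

\section{Preliminaries}

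We write $\N=\{0,1,\ldots\}$ and $\Zp=\{1,2,\ldots\}$. Until Section~\ref{sec:noncompact}, $(X,\dd)$ is a nonempty compact metric space and $f\colon X\to X$ is continuous. Multiplying $\dd$ by a constant affects none of the properties below, so we assume that $\diam X\le1$. The space $X^\N$ carries the product topology.

For $x=\{x_i\}_{i=0}^\infty\in X^\N$, $z\in X$ and $n\in\Zp$ put
\[
E_n(x)=\frac1n\sum_{i=0}^{n-1}\dd(f(x_i),x_{i+1}),\qquad
D_n(x,z)=\frac1n\sum_{i=0}^{n-1}\dd(f^i(z),x_i).
\]
Both functions are continuous. We call $\dd(f(x_i),x_{i+1})$ the \emph{error of $x$ at $i$}.

\begin{defn}
A sequence $x$ is a \emph{$\delta$-average-pseudo-orbit} if there is $N$ such that $E_n(x_k,x_{k+1},\ldots)<\delta$ for all $n\ge N$ and $k\ge0$. The map $f$ has the \emph{average shadowing property} if to each $\eps>0$ there corresponds $\delta>0$ such that every $\delta$-average-pseudo-orbit $x$ admits $z\in X$ with $\limsup_n D_n(x,z)<\eps$.
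\end{defn}

\begin{defn}
A sequence $x$ is an \emph{asymptotic average pseudo-orbit} if $E_n(x)\to0$. We denote the set of these sequences by $\A$. The map $f$ has the \emph{asymptotic average shadowing property} if every $x\in\A$ admits $z\in X$ with $D_n(x,z)\to0$.
\end{defn}

\begin{defn}
The map $f$ has the \emph{almost specification property} if there are functions $g\colon\Zp\times(0,\infty)\to\N$ and $k_g\colon(0,\infty)\to\Zp$ with the following two properties.
\begin{enumerate}
\item For each $\eps>0$ the sequence $g(n,\eps)$ is nondecreasing and $g(n,\eps)/n\to0$.
\item For any $m\ge1$, points $p_1,\ldots,p_m\in X$, precisions $\eps_1,\ldots,\eps_m>0$ and integer lengths $n_j\ge k_g(\eps_j)$, there is $z\in X$ such that for $j=1,\ldots,m$ and $l_j=n_1+\cdots+n_{j-1}$ we have
\[
\#\{0\le i<n_j:\dd(f^{l_j+i}(z),f^i(p_j))\ge\eps_j\}\le g(n_j,\eps_j).
\]
\end{enumerate}
\end{defn}

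Since $\diam X\le1$, the point $z$ in the last definition satisfies
\begin{equation}\label{eq:spec}
\sum_{i=0}^{n_j-1}\dd(f^{l_j+i}(z),f^i(p_j))\le\eps_jn_j+g(n_j,\eps_j)\qquad(j=1,\ldots,m).
\end{equation}

Apart from elementary facts about compactness we use only Baire's theorem: if a nonempty complete metric space is a countable union of closed sets, then one of them contains a ball of positive radius.

\section{The two implications}

\subsection{From almost specification to asymptotic average shadowing}

We begin with the linear bound, which holds for every continuous $f$.

\begin{lem}\label{lem:linear}
For every $L\in\Zp$ and $\eps>0$ there is $C>0$ such that all $x_0,\ldots,x_L\in X$ satisfy
\[
\sum_{i=0}^{L-1}\dd(f^i(x_0),x_i)\le\eps L+C\sum_{i=0}^{L-1}\dd(f(x_i),x_{i+1}).
\]
\end{lem}

\begin{proof}
We need only consider the compact set of tuples for which the left side is at least $\eps L$. No such tuple is an orbit segment, so on this set the sum on the right is positive, and hence bounded below by some $c>0$. The left side never exceeds $L$, so $C=L/c$ works.
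\end{proof}

We have no control over the growth of $C$. None is needed, because we may increase the length and the precision of the blocks as slowly as we like.

\begin{thm}\label{thm:one}
If $f$ has almost specification, then $f$ has asymptotic average shadowing.
\end{thm}

\begin{proof}
For $r\in\Zp$ choose $L_r\ge k_g(1/r)$ with $g(L_r,1/r)<L_r/r$. Let $C_r$ be given by Lemma~\ref{lem:linear} for $L_r$ and $1/r$. Enlarging these constants, we may assume that $L_r\le C_r\le C_{r+1}$.

Fix $x\in\A$. Take a nondecreasing function $r\colon\N\to\Zp$ which tends to infinity so slowly that
\begin{equation}\label{eq:slow}
C_{r(n)}\big(E_n(x)+1/n\big)\to0.
\end{equation}
(Choose $0=t_1<t_2<\cdots$ with $C_s(E_n(x)+1/n)\le1/s$ whenever $s\ge2$ and $n\ge t_s$, and let $r(n)=s$ for $t_s\le n<t_{s+1}$.) Cut $\N$ into consecutive blocks $I_j=[a_j,a_{j+1})$ by setting
\[
a_0=0,\qquad r_j=r(a_j),\qquad a_{j+1}=a_j+L_{r_j}.
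\]

For each $j\in\N$ the inequality
\[
\sum_{i\in I_j}\dd\big(f^i(z),f^{i-a_j}(x_{a_j})\big)\le\frac{2|I_j|}{r_j}
\]
defines a closed set of points $z\in X$. By \eqref{eq:spec}, applied to the points $x_{a_j}$, precisions $1/r_j$ and lengths $L_{r_j}$, these sets have the finite intersection property. Hence some $z$ lies in all of them. The triangle inequality and Lemma~\ref{lem:linear} now give, for every $j$,
\begin{equation}\label{eq:block}
\sum_{i\in I_j}\dd(f^i(z),x_i)\le\frac{3|I_j|}{r_j}+C_{r_j}\sum_{i\in I_j}\dd(f(x_i),x_{i+1}).
\end{equation}

Let $n\ge1$ lie in $I_m$, so that $C_{r_j}\le C_{r(n)}$ for $j\le m$. Add the inequalities \eqref{eq:block} for $j<m$. The remaining indices $a_m\le i<n$ contribute at most $L_{r_m}\le C_{r(n)}$ to $nD_n(x,z)$. Therefore
\[
D_n(x,z)\le\frac3n\sum_{j<m}\frac{|I_j|}{r_j}+C_{r(n)}\big(E_n(x)+1/n\big).
\]
The second term tends to zero by \eqref{eq:slow}. So does the first, since for every $J$ it is at most $3a_J/n+3/r_J$, and $r_J\to\infty$.
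\end{proof}

\subsection{From asymptotic average shadowing to average shadowing}

We equip $\A$ with the metric
\[
\Delta(x,y)=\sup_{n\ge1}\Big(\frac{\dd(x_{n-1},y_{n-1})}{n}+|E_n(x)-E_n(y)|\Big).
\]
Convergence in $\Delta$ implies coordinatewise convergence. The space $\A$ is nonempty, as it contains all orbits.

\begin{lem}\label{lem:complete}
The metric space $(\A,\Delta)$ is complete.
\end{lem}

\begin{proof}
A Cauchy sequence $x^{(k)}$ converges to some $x\in X^\N$ coordinatewise, and hence uniformly after weighting by $1/n$. The numbers $E_n(x^{(k)})$ converge uniformly in $n$, and their limit is $E_n(x)$ by continuity. A uniform limit of sequences tending to zero also tends to zero. Thus $x\in\A$ and $\Delta(x^{(k)},x)\to0$.
\end{proof}

\begin{thm}\label{thm:two}
If $f$ has asymptotic average shadowing, then $f$ has average shadowing.
\end{thm}

\begin{proof}
Fix $\eps>0$, and for $N\in\Zp$ let
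\[
F_N=\{y\in X^\N:\text{there is $z\in X$ with $D_n(y,z)\le\eps/2$ for all $n\ge N$}\}.
\]
This set is closed in $X^\N$, being the projection of a compact subset of $X^\N\times X$. Hence the sets $F_N\cap\A$ are closed in $(\A,\Delta)$, and by hypothesis they cover $\A$. Baire's theorem yields $N\in\Zp$, $u\in\A$ and $\delta>0$ such that
\begin{equation}\label{eq:ball}
\{y\in\A:\Delta(y,u)\le4\delta\}\subset F_N.
\end{equation}

Let $x$ be a $\delta$-average-pseudo-orbit. Choose $m$ such that $E_n(x)$, $E_n(u)$ and $1/n$ are all less than $\delta$ for $n>m$. For $t>m$ consider
\[
y^{(t)}=\big(u_0,\ldots,u_m,\;x_{m+1},\ldots,x_t,\;f(x_t),f^2(x_t),\ldots\big).
\]
Its error at $i$ is that of $u$ for $i<m$, at most $1$ for $i=m$, that of $x$ for $m<i<t$, and zero for $i\ge t$. In particular $y^{(t)}\in\A$. In the supremum defining $\Delta(y^{(t)},u)$ the terms with $n\le m$ vanish. The terms with $n>m$ are less than $4\delta$, because
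\[
0\le E_n(y^{(t)})\le E_n(u)+1/n+E_n(x)<3\delta.
\]
So $y^{(t)}\in F_N$ by \eqref{eq:ball}. As $t\to\infty$, the sequences $y^{(t)}$ converge coordinatewise to
\[
y=(u_0,\ldots,u_m,x_{m+1},x_{m+2},\ldots).
\]
Since $F_N$ is closed in $X^\N$, it contains $y$. Let $z$ be a corresponding point of $X$. The sequences $x$ and $y$ differ in finitely many places, so
\[
\limsup_{n\to\infty}D_n(x,z)=\limsup_{n\to\infty}D_n(y,z)\le\eps/2<\eps.\qedhere
\]
\end{proof}

Theorems~\ref{thm:one} and~\ref{thm:two} together prove Theorem~\ref{thm:main}.

\begin{rem}
For surjections with the shadowing property, the three properties are equivalent to each other, to mixing and to specification \cite[Theorem 3.8]{KKO}. That equivalence is deduced in \cite{KKO} from the two implications above and results published earlier, so the present proofs can be substituted there directly.
\end{rem}

\section{Bounded noncompact spaces}\label{sec:noncompact}

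Theorem~\ref{thm:two} fails on a certain countable unbounded metric space \cite[Section 9]{KKO}, and \cite[Question 10.4]{KKO} asks, among other things, for a bounded example. Our proof shows that the space in such an example cannot be both complete and $\sigma$-compact.

\begin{thm}
Let $X$ be a bounded, complete, $\sigma$-compact metric space. If a continuous map $f\colon X\to X$ has asymptotic average shadowing, then it has average shadowing.
\end{thm}

\begin{proof}
Rescale so that $\diam X\le1$. Lemma~\ref{lem:complete} remains valid because $X$ is complete. Write $X$ as an increasing union of compact sets $K_N$, and require $z\in K_N$ in the definition of $F_N$. The sets $F_N$ still cover $\A$. They are still closed, since the projection $X^\N\times K_N\to X^\N$ is a closed map. The rest of the proof of Theorem~\ref{thm:two} is unchanged.
\end{proof}

\end{document}
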